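\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,sectsty,palatino}
\def\mf#1{\mathfrak{#1}}
\def\mc#1{\mathcal{#1}}
\def\ol#1{\overline{#1}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\Ad{\mathrm{Ad}}
\def\inv{\mathrm{inv}}
\def\Fi{\mathrm{Fi}}
\def\Irr{\mathrm{Irr}}
\def\hat{\widehat}
\def\phi{\varphi}
\def\pf{\noindent\textbf{Proof: }}
\def\rmk{\noindent\textbf{Remark: }}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{fct}[thm]{Fact}
\sectionfont{\centering\scshape\normalsize}
\subsectionfont{\bfseries\normalsize}
\numberwithin{equation}{section}

\begin{document}

\begin{center}\large\scshape
A short proof of the endoscopic character identities\\ for depth-zero supercuspidal $L$-packets
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

This paper gives a short proof of Kaletha's theorem \cite{Kal11} that the supercuspidal $L$-packets of DeBacker and Reeder \cite{DR09} satisfy the endoscopic character identities.

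Let $G$ be an unramified group over a $p$-adic field $F$ and let $(H,s,{^L\eta})$ be an unramified extended endoscopic triple for it. Suppose that a parameter $\phi^H$ for $H$ and its image $\phi={^L\eta}\circ\phi^H$ are both of the kind treated in \cite{DR09}. The packet of $\phi^H$ has a stable character $\mc S\Theta_{\phi^H}$, and on each pure inner twist $G^u$ the packet of $\phi$ has an $s$-unstable character $\Theta^s_{\phi,u}$. The theorem says that
\[ D_G(\gamma)\,\Theta^s_{\phi,u}(\gamma)=\sum_{\gamma^H}\Delta_\psi(\gamma^H,(u,\gamma))\,D_H(\gamma^H)\,\mc S\Theta_{\phi^H}(\gamma^H) \]
for all strongly regular $\gamma\in G^u(F)$. Here $\Delta_\psi$ is the Whittaker-normalized transfer factor without its term $\Delta_{IV}$.

The two packets are built from depth-zero characters $\theta$ and $\theta^H$ of one unramified torus $S$. We expand both sides in the values of these characters and compare them one element $t\in S(F)$ at a time. Once $t$ is fixed there is a single endoscopic pair to consider, the connected centralizers $G_t$ and $H_t$. Both are unramified and both contain $S$. Let $\mc O_t$ be the finite set of conjugates of $\gamma$ in $S(\ol F)$ that are congruent to $t$. The contribution of $t$ is a sum over the Galois-stable orbits in $\mc O_t$ of the Weyl group of $H_t$. Grouping these orbits under the Weyl group of $H$ gives the right hand side. Grouping them under the Weyl group of $G_t$, and applying Waldspurger's theorem to each group of terms, gives the left hand side.

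This regrouping replaces the descent combinatorics of the earlier proofs. Those start from the topologically semi-simple part $\gamma_s$ of $\gamma$. They sum over its preimages $y\in H(F)$, over the inequivalent ways of making $H_y$ endoscopic for $G_{\gamma_s}$, and over stable classes in the Lie algebra of $H_y$. This overcounts in two places by a component group of the centralizer of $y$, and the two multiplicities must be computed and cancelled. None of these objects appears below. We also need no reduction to compact elements, no vanishing lemmas for the endoscopic side, and no count of symmetric root orbits.

Three deep results are quoted, all of which also underlie \cite{Kal11}: the character formula of \cite{DR09}, the descent theorem of Langlands and Shelstad \cite{LS90}, and Waldspurger's theorem on Fourier transforms \cite{Wal97}, which rests on the fundamental lemma. They are stated as Theorems \ref{thm:dr}, \ref{thm:ls} and \ref{thm:wal}, and we do not simplify their proofs. No result of \cite{Kal11} is assumed. Nor do we use \cite[Theorem 10.18]{Hal93}, so the condition on $p$ that \cite{Kal11} inherits from it is not needed.

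The paper is organized as follows. Section \ref{sec:not} fixes notation and Section \ref{sec:pure} treats pure inner twists. Section \ref{sec:main} recalls the packets and states the theorem. Section \ref{sec:signs} computes the two signs that we need. Section \ref{sec:char} expands the unstable character over the torus. Section \ref{sec:chid} compares transfer factors and concludes the proof.

We close the introduction with the relation to earlier work. The plan of passing to Lie algebras of centralizers and applying Waldspurger's theorem is that of \cite{DR09} and \cite{Kal11}. It was extended to other packets in \cite{Kal14}, \cite{Kal15}, \cite[Theorem 6.3.4]{Kal19} and \cite[Theorem 4.4.4]{FKS23}, and to twisted endoscopy in \cite{Oi26}. These results cover representations that ours does not. The combinatorics described above is isolated in \cite[\S5.4]{Kal15}, and the introduction of \cite{Oi26} surveys its role. Kazhdan and Varshavsky \cite{KV12} follow a similar plan to transfer Deligne--Lusztig functions, and like us they work with embeddings of a fixed torus. The sign formulas of Section \ref{sec:signs} are known from \cite[\S12.3]{DR09}, \cite[\S4]{KV12} and \cite{Kal11}, and our proof is a standard comparison of discriminants. The proof of Lemma \ref{lem:desc} follows the method of Hales \cite{Hal93}; see also \cite[\S8]{KV12}. The description of $\theta$ by unramified $\chi$-data used there is the point of view of \cite{Kal14}. What we add is the expansion in Proposition \ref{pro:exp} and the regrouping in Section \ref{sec:end}.

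\tableofcontents

\section{Notation}\label{sec:not}

Let $F/\Q_p$ be finite of ramification degree $e_F$, with integers $O_F$, uniformizer $\pi$, and residue field $k$ of order $q_F$. Let $F^u\subset\ol F$ be the maximal unramified extension. The valuation $v$ of $\ol F$ has $v(\pi)=1$, and $\mf p=\{v>0\}$. We write $\Gamma$, $W_F$, $I_F$ for the Galois, Weil and inertia groups and $\Fi$ for a geometric Frobenius element.

Reductive groups are connected and their Lie algebras are denoted by Fraktur letters. For such a group $J$ we write $J_a$ for the connected centralizer of $a$, and $\epsilon_J=(-1)^r$ where $r$ is the split rank of $J$. We put $D_J(\gamma)=\prod_\alpha|\alpha(\gamma)-1|^{1/2}$ and $D_J(X)=\prod_\alpha|d\alpha(X)|^{1/2}$, with products over all roots. If $T$ is an unramified torus, the eigenvalues of $\Fi$ on $X_*(T)$ are roots of unity and the non-real ones come in conjugate pairs. Hence
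\begin{equation}\label{eq:det} \det(\Fi\,|\,X_*(T))=(-1)^{\dim T}\epsilon_T. \end{equation}

Let $T$ be any torus and $x\in T(\ol F)$. If $v(\chi(x))\in\Z$ for all $\chi\in X^*(T)$, there is a unique factorization
\[ x=x_0x_+ \]
such that each $\chi(x_0)$ is a power of $\pi$ times a root of unity of order prime to $p$, and each $\chi(x_+)$ lies in $1+\mf p$. Otherwise we say that $x_0$ is undefined. The factorization commutes with $\Gamma$ and with homomorphisms of tori. For compact elements it is the topological Jordan decomposition. We call $x$ topologically unipotent if $x=x_+$, and $X\in\mf t(\ol F)$ topologically nilpotent if all $d\chi(X)$ lie in $\mf p$.

Transfer factors are those of \cite{LS87}, \emph{always with $\Delta_{IV}$ omitted}. On Lie algebras $\Delta_{III_2}$ is omitted too, and $d\alpha(X)$ replaces $\alpha(\gamma)-1$ in $\Delta_{II}$ \cite{Wal97,Kot99}. One normalization of the Langlands correspondence for tori is used throughout. The Tate--Nakayama pairing has its usual normalization: for an unramified torus $T$, an unramified cocycle with value $\lambda(\pi)$ at $\Fi^{-1}$ pairs with $\kappa\in\hat T^\Gamma$ to give $\lambda(\kappa)$ \cite[\S2]{Kot85}.

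\section{Pure inner twists}\label{sec:pure}

Let $J$ be a reductive $F$-group. For $z\in Z^1(\Gamma,J)$, the twist $J^z$ is $J$ with the Galois action $\Ad(z_\sigma)\circ\sigma$. A \emph{pair} for $J$ is a couple $(z,\gamma)$ with $\gamma\in J^z(F)$. The group $J(\ol F)$ acts on pairs by
\[ g\cdot(z,\gamma)=(g\cdot z,\,g\gamma g^{-1}),\qquad (g\cdot z)_\sigma=gz_\sigma\sigma(g)^{-1}, \]
and $\Ad(g):J^z\to J^{g\cdot z}$ is an isomorphism over $F$. Pairs for $\mf j$ are defined in the same way.

\subsection{Conjugacy}

Suppose that $\gamma\in J^z(F)$ is strongly regular and that $\gamma^*=g\gamma g^{-1}$ lies in $J(F)$. Then $g\cdot z$ takes values in the centralizer $T$ of $\gamma^*$. Its class in $H^1(\Gamma,T)$ is denoted by $\inv(\gamma^*,\gamma)$. The same definition applies in $\mf j$. We will use the theorem of Steinberg in the following form \cite{Kot82}.

\begin{fct}\label{fct:st}
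If $J$ is quasi-split, every $\Gamma$-stable $J(\ol F)$-conjugacy class of strongly regular semi-simple elements of $J$ or $\mf j$ has an $F$-point.
\end{fct}

Now let $S\subset J\subset G$ be a maximal torus and a reductive subgroup of a reductive group $G$, all defined over $F$. Let $\Omega_J\subset\Omega_G$ be the absolute Weyl groups of $S$. For a pair $(z,\gamma)$ for $G$ with $\gamma$ strongly regular, let $\mc O$ be the set of $G(\ol F)$-conjugates of $\gamma$ in $S(\ol F)$. It is a $\Gamma$-stable free orbit of $\Omega_G$.

\begin{lem}\label{lem:orb}
Let $d\subset\mc O$ be an $\Omega_J$-orbit, and choose $g_d\in G(\ol F)$ with $g_d\gamma g_d^{-1}\in d$. Then $g\gamma g^{-1}$ is $J(\ol F)$-conjugate to an element of $d$ if and only if $g\in J(\ol F)g_d$. The orbit $d$ is $\Gamma$-stable if and only if $g_d\cdot z$ takes values in $J$.
\end{lem}

\pf The centralizer of $\delta=g_d\gamma g_d^{-1}$ in $G$ is $S\subset J$, which gives the first claim. For $y=g_d\cdot z$ we have $\sigma(\delta)=y_\sigma^{-1}\delta y_\sigma$. So $\sigma(\delta)\in d$ if and only if $y_\sigma\in J(\ol F)$. \qed

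\subsection{Transfer factors}

Let $J$ be quasi-split, let $M$ be an endoscopic group with element $s\in Z(\hat M)^\Gamma$, and let $\Delta$ be a transfer factor for $(J,M)$, on the groups or on the Lie algebras. We extend it to pairs by
\begin{equation}\label{eq:ext}
\Delta(\gamma^M,(z,\gamma))=\Delta(\gamma^M,\gamma^*)\,\langle\inv(\gamma^*,\gamma),s\rangle^{-1}.
\end{equation}
Here $\gamma^*$ is a conjugate of $\gamma$ in $J(F)$, and $s$ is transported by the admissible isomorphism sending $\gamma^M$ to $\gamma^*$. For $z=1$, equation \eqref{eq:ext} is the transformation rule of $\Delta$ under stable conjugacy. It follows that the right hand side is independent of $\gamma^*$ and depends only on the $J(\ol F)$-orbit of $(z,\gamma)$.

The next lemma is an observation of Kottwitz, recorded in \cite{Kal11}. We include a proof along the lines of \cite[\S5.3]{Kal16}.

\begin{lem}\label{lem:ext}
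For fixed $z$, formula \eqref{eq:ext} defines a transfer factor for $(J^z,M)$.
\end{lem}

\pf Take two related couples $(\gamma_i^M,\gamma_i)$. Let $T_i$ be the centralizer of $\gamma_i^*$ and $c_i=\inv(\gamma_i^*,\gamma_i)$. The relative factor for $J^z$ is the relative factor for $J$ at the $\gamma_i^*$ times the term $\langle c,s_U\rangle$ of \cite[\S3.4]{LS87}, where $U=(T_{1,\rm sc}\times T_{2,\rm sc})/Z(J_{\rm sc})$. We must show that this term equals $\langle c_1,s\rangle^{-1}\langle c_2,s\rangle$.

Put $V=(T_1\times T_2)/Z(J)$; in both quotients the center is embedded anti-diagonally. By construction, $c$ and $(c_1^{-1},c_2)$ have the same image in $H^1(\Gamma,V)$. Identify both $T_i$ over $\ol F$ with the abstract Cartan $T$ of $M$. Then $X^*(V)$ consists of the couples of characters whose difference is in the root lattice of $J$. The diagonal $X^*(T)\to X^*(V)$ sends $s\in\hat T$ to an element $s_V\in\hat V$, which maps to $s_U$ and to $(s,s)$. The Galois action on $\hat V$ differs from the diagonal one by elements of $\Omega_M\times\Omega_M$. These fix $s_V$, because $\alpha^\vee(s)=1$ for each root $\alpha$ of $M$. So $s_V\in\hat V^\Gamma$, and functoriality of the pairing gives the claim. \qed

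\section{Statement of the main result}\label{sec:main}

Let $G$ be an unramified $F$-group. Fix a hyperspecial $O_F$-structure on it and a splitting $(T_0,B_0,\{X_\alpha\})$ of this structure, that is, an admissible splitting in the sense of \cite{Hal93}. Let $(H,s,{^L\eta})$ be an extended endoscopic triple in which $H$ is unramified, $s\in Z(\hat H)^\Gamma$, and ${^L\eta}$ is trivial on inertia. Fix a hyperspecial structure and a Borel pair $(T_0^H,B_0^H)$ for $H$, and arrange that ${^L\eta}(\hat T_0^H)=\hat T_0$.

\subsection{The packets of DeBacker and Reeder}\label{sec:rev}

A parameter $\phi:W_F\to{^LG}$ is TRSELP if it is tame, the centralizer of $\phi(I_F)$ in $\hat G$ is a maximal torus, and $Z(\hat G)^\Gamma$ has finite index in the centralizer of $\phi$. We may take that torus to be $\hat T_0$. We recall the following from \cite[\S2, \S4]{DR09}.

The torus $\hat T_0$ with the action $\Ad\circ\phi$ is dual to an unramified torus $S$. We identify $S$ with the elliptic maximal torus $q_0T_0q_0^{-1}$ of $G$ constructed there, for which $q_0\in G(O_{F^u})$. The centralizer of $\phi$ is $\hat S^\Gamma$. The characters of its component group $C_\phi$ are the restrictions $\rho_\lambda$ of those $\lambda\in X_*(S)$ that are torsion in $X_*(S)_\Gamma$.

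A regular depth-zero character $\theta$ of $S(F)$ is attached to $\phi$. Its parameter is characterized, up to equivalence, by the following property \cite[\S4.3]{DR09}:
\begin{equation}\label{eq:theta}
\text{it agrees with $\phi$ on $I_F$, and after projection to $(\hat G/\hat G_{\rm der})\rtimes W_F$.}
\end{equation}

Each class in $H^1(\Gamma,G)$ has a chosen unramified representative $u$, and $\Irr(C_\phi)$ is partitioned into subsets $\Irr(C_\phi,u)$. For $\rho_\lambda\in\Irr(C_\phi,u)$ there is an element $q_\lambda\in G(F^u)$ such that, with $g_\lambda=q_0q_\lambda^{-1}$,
\begin{equation}\label{eq:ql} (g_\lambda\cdot u)_{\Fi}=\lambda(\pi)\in S(F^u). \end{equation}
This is the quotient of the defining equations of $q_\lambda$ and $q_0$ in \cite[\S2.8]{DR09}, transported from $T_0$ to $S$. As $\rho_\lambda$ runs over $\Irr(C_\phi,u)$, the maps $j_\lambda=\Ad(g_\lambda^{-1}):S\to G^u$ represent the $G^u(F)$-conjugacy classes of embeddings stably conjugate to $S\subset G$ \cite[Lemma 2.10.1]{DR09}. The member $\pi_u(\phi,\rho_\lambda)$ of the packet is the supercuspidal representation of $G^u(F)$ induced from the Deligne--Lusztig representation attached to $(j_\lambda S,\theta\circ j_\lambda^{-1})$.

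\subsection{The main theorem}

For $\kappa\in\hat S^\Gamma$ put
\[ \Theta^\kappa_{\phi,u}=\epsilon_G\epsilon_{G^u}\sum_{\rho\in\Irr(C_\phi,u)}\rho(\kappa)\,\Theta_{\pi_u(\phi,\rho)},\qquad \mc S\Theta_\phi=\Theta^1_{\phi,1}. \]
The factor $\epsilon_G\epsilon_{G^u}$ is the Kottwitz sign of $G^u$ \cite{Kot83}.

Let $\psi$ be any character of $F$ that is trivial on $\pi O_F$ and not on $O_F$. Let $\Delta_0$ be the transfer factor attached to our splitting \cite[\S3.7]{LS87}. The Whittaker normalization \cite[\S5.3]{KS99} is
\[ \Delta_\psi=\epsilon_L(V,\psi)\Delta_0,\qquad V=X^*(T_0)\otimes\C-X^*(T_0^H)\otimes\C. \]
Both factors are extended to pairs by \eqref{eq:ext}.

Let $n_G$ and $n_H$ be the least dimensions of faithful representations of $G$ and $H$. From now on we assume the conditions of \cite[\S12.4]{DR09}:
\begin{equation}\label{eq:hyp} q_F\ge|R(T_0,B_0)|,\qquad p\ge(2+e_F)\max(n_G,n_H). \end{equation}

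\begin{thm}[Kaletha]\label{thm:main}
Assume that $\phi^H$ and $\phi={^L\eta}\circ\phi^H$ are TRSELP. For every $u$ and every strongly regular semi-simple $\gamma\in G^u(F)$,
\begin{equation}\label{eq:main}
D_G(\gamma)\,\Theta^s_{\phi,u}(\gamma)=\sum_{\gamma^H}\Delta_\psi(\gamma^H,(u,\gamma))\,D_H(\gamma^H)\,\mc S\Theta_{\phi^H}(\gamma^H),
\end{equation}
where $\gamma^H$ runs over the stable classes in $H(F)$ related to $\gamma$.
\end{thm}

\rmk Restoring $\Delta_{IV}=D_G(\gamma)/D_H(\gamma^H)$ gives the formula of \cite{Kal11}. That paper also states the identity on a disjoint union of pure inner twists. The two statements are equivalent, since every pair is conjugate to some $(u,\gamma)$ and both sides are invariant under conjugation of pairs.

\subsection{The common torus}\label{sec:tor}

The isomorphism $\hat T_0^H\to\hat T_0$ intertwines $\Ad\circ\phi^H$ and $\Ad\circ\phi$. It therefore identifies the torus attached to $\phi^H$ with $S$, by an admissible isomorphism defined over $F$. So we regard $S$ as a maximal torus of both $G$ and $H$. It carries the characters $\theta$ and $\theta^H$. We have $s\in\hat S^\Gamma$, and the roots of $H$ are the roots $\alpha$ of $G$ with $\alpha^\vee(s)=1$.

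Put
\[ \Sigma=\{t\in S(F)\mid t=t_0\}. \]
For $t\in\Sigma$ the cocharacter $\chi\mapsto v(\chi(t))$ is $\Gamma$-fixed. It thus factors through the maximal split subtorus $A$ of $S$, which is central in $G$ and $H$. So $t$ is the product of an element of $A(F)$ and an element of $S(O_F)$ of finite order prime to $p$. Consequently $G_t$ and $H_t$ are unramified \cite[Proposition 7.1]{Kot86}, and $\alpha(t)-1$ is zero or a unit for every root $\alpha$. The group $H_t$, with the element $s$, is endoscopic for $G_t$, and the identity of $S$ is admissible \cite[\S1.4]{LS90}. We have
\[ \Omega_{H_t}\subset\Omega_H\cap\Omega_{G_t}. \]

Fix $Q\in\mf s(O_F)$ such that $d\alpha(Q)$ is a unit for every root $\alpha$ of $G$. It exists by \eqref{eq:hyp}, because $p$ is odd and a $k$-vector space is not a union of $q_F$ or fewer proper subspaces.

Every maximal torus that occurs below is a twist of $S$ by a cocycle in $\Omega_G$, so the next lemma applies to it.

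\begin{lem}\label{lem:exp}
Let $T$ be such a twist. Then $T$ is tamely ramified, and $\exp$ is a bijection from the topologically nilpotent elements of $\mf t(F)$ to the topologically unipotent elements of $T(F)$. For such $X$ and all $\chi\in X^*(T)$ we have $\chi(\exp X)-1\in d\chi(X)(1+\mf p)$.
\end{lem}

\pf The weights of a faithful representation of $G$ of dimension $n=n_G$ generate $X^*(T)$. They are permuted by $\Omega_G$, and hence by $I_F$. Since $p>n$, the torus is tame. The value of a weight on $T(F)$ or $\mf t(F)$ has degree at most $n$ over $F^u$. So if $v(\chi(x)-1)$ or $v(d\chi(X))$ is positive for all weights $\chi$, it is at least $1/n>e_F/(p-1)$ for all weights, and then for all characters. In this range $\exp$ and $\log$ are mutually inverse and $\exp(a)-1\in a(1+\mf p)$. \qed

\section{Endoscopic signs}\label{sec:signs}

By \cite[\S A.1]{DR09} there is an invariant symmetric bilinear form $B$ on $\mf g$ that is perfect on $\mf g(O_F)$. Its restriction to $\mf s$ is $\Omega_G$-invariant, so it extends uniquely to an invariant form on $\mf g_t$ and on $\mf h_t$. These forms are rational on every twist, and they correspond under admissible isomorphisms of tori. We denote them all by $B$.

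If $[E_\alpha,E_{-\alpha}]=H_\alpha$ is the coroot, then $B(E_\alpha,E_{-\alpha})=B(H_\alpha,H_\alpha)/2$ has the same value as in $\mf g$, which is a unit. Hence, if $J$ is a twist of $G_t$ or $H_t$ and $x$ is a point of its building,
\begin{equation}\label{eq:dual}
\mf j(F)_{x,0}\text{ and }\mf j(F)_{x,0+}\text{ are dual lattices for }\psi\circ B.
\end{equation}
The Weil index $\gamma_\psi(\mf j)$ is the complex sign of $\int_L\psi(B(X,X)/2)\,dX$, for any lattice $L$ whose dual is contained in $2L$ \cite[VIII]{Wal95}.

\begin{pro}\label{pro:signs}
We have $\epsilon_L(V,\psi)=\epsilon_G\epsilon_H$. If $t\in\Sigma$ and $J$ is a twist of $G_t$ or $H_t$, then $\epsilon_J\gamma_\psi(\mf j)=\epsilon_S\gamma_\psi(\mf s)$.
\end{pro}

\pf The virtual representation $V$ is unramified of degree zero. So $\epsilon_L(V,\psi)=\det(\Fi|V)^{-1}$ by \cite[(3.4.6)]{Tat79}, and the first claim follows from \eqref{eq:det}.

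Choose an unramified maximal torus $T\subset J$ containing a maximal split torus, and a point $x$ in an alcove of its apartment. The reductive quotient at $x$ is the reduction of $T$. Taking $L=\mf j(F)_{x,0}$ and using \eqref{eq:dual}, we see that $\gamma_\psi(\mf j)$ is the sign of the Gauss sum of $B$ on $\mf t(k)$. Likewise $\gamma_\psi(\mf s)$ is the sign of the Gauss sum on $\mf s(k)$. The quotient of two Gauss sums of the same dimension is the quadratic character of the quotient of the discriminants.

Conjugation over $\ol F$ gives an isomorphism $f:S\to T$. It is defined over $F^u$, where both tori split, and $df$ is an isometry. Let $\delta\in O_{F^u}^\times$ be the determinant of $df$ in bases of $\mf s(O_F)$ and $\mf t(O_F)$. The discriminants differ by $\delta^2$, and by \eqref{eq:det}
\[ \Fi(\delta)/\delta=\det\big(f^{-1}\circ\Fi(f)\,|\,X_*(S)\big)=\epsilon_T\epsilon_S=\epsilon_J\epsilon_S. \]
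So $\delta^2$ is a square in $O_F^\times$ exactly when $\epsilon_J=\epsilon_S$. \qed

\section{A formula for the unstable character}\label{sec:char}

\subsection{The character of one representation}

Let $J$ be isomorphic to a twist of $G_t$ or $H_t$. We give $J(F)$ and its maximal tori the Haar measures that correspond to the self-dual measures for $\psi\circ B$ on their Lie algebras. For regular semi-simple $Q'\in\mf j(F)$, let $\hat\mu_{Q'}$ be the function representing the Fourier transform of the orbital integral at $Q'$. Following Waldspurger we put
\[ \hat\imath^{\,J}(Q',X)=D_J(Q')D_J(X)\hat\mu_{Q'}(X). \]

\begin{thm}[{\cite[Lemmas 9.3.1, 9.6.2, 10.0.4, 12.4.3]{DR09}}]\label{thm:dr}
Let $\gamma\in G^u(F)$ be strongly regular. If $\gamma_0$ is undefined, the character of $\pi_u(\phi,\rho_\lambda)$ vanishes at $\gamma$. Otherwise put $J=(G^u)_{\gamma_0}$ and $X=\log\gamma_+$. Then
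\[ \Theta_{\pi_u(\phi,\rho_\lambda)}(\gamma)=\epsilon_{G^u}\epsilon_J\sum_{Q'}\theta(g\gamma_0g^{-1})\,\hat\mu_{Q'}(X). \]
Here $Q'$ runs over the $J(F)$-classes of $G^u(F)$-conjugates of $j_\lambda Q$ that lie in $\mf j(F)$, and $g\in G(\ol F)$ is any element with $\Ad(g)Q'=Q$.
\end{thm}

Note that $\gamma_0$ centralizes $Q'$, so $g\gamma_0g^{-1}$ lies in $\Sigma$ and does not depend on the choice of $g$.

\rmk The statement differs from that of \cite{DR09} in three inessential ways.
\begin{itemize}
\item There the sum is over conjugates of $(j_\lambda S,\theta\circ j_\lambda^{-1})$. These correspond bijectively to conjugates of $j_\lambda Q$, because $\theta$ is regular.
\item There the formula is given on the product of the center with the union of the parahoric subgroups, and the character is shown to vanish elsewhere. Our sum is empty elsewhere. Indeed, if some $Q'$ occurs, then up to $A(F)$ the element $\gamma_0$ lies in every parahoric subgroup of $J(F)$, and $\gamma_+$ lies in one of them.
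\item There a particular form $B$ is fixed. Another form satisfying \eqref{eq:dual} gives the same measures, and only replaces $Q'$ by another integral element with unit root values. So the theorem applies to $H$ with our $B$ and $Q$.
\end{itemize}

\subsection{Expansion over the torus}

Let $t\in\Sigma$, let $J$ be $G_t$ or $H_t$, and let $\kappa\in\hat S^\Gamma$. For a pair $(y,X)$ for $\mf j$ with $X$ regular semi-simple, define
\[ I^\kappa_J(y,X)=\epsilon_{J^y}\sum_{Q'}\langle\inv(Q,Q'),\kappa\rangle^{-1}\,\hat\imath^{\,J^y}(Q',X). \]
The sum is over the $J^y(F)$-classes in $\mf j^y(F)$ that are $J(\ol F)$-conjugate to $Q$.

Let $\gamma\in G^u(F)$ be strongly regular, let $\mc O$ be its set of conjugates in $S(\ol F)$, and put
\[ \mc O_t=\{x\in\mc O\mid x_0=t\}. \]
This set is stable under $\Gamma$ and $\Omega_{G_t}$, and it is empty for almost all $t$. Write $[\mc O_t/\Omega_{G_t}]^\Gamma$ for its set of $\Gamma$-stable $\Omega_{G_t}$-orbits. For such an orbit $d$, Lemma \ref{lem:orb} shows that
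\begin{equation}\label{eq:yd} g_d\cdot(u,\gamma)=(y_d,\,t\exp X_d), \end{equation}
where $(y_d,X_d)$ is a pair for $\mf g_t$ and $X_d$ is topologically nilpotent.

\begin{pro}\label{pro:exp}
For $\kappa\in\hat S^\Gamma$ we have
\[ D_G(\gamma)\,\Theta^\kappa_{\phi,u}(\gamma)=\epsilon_G\sum_{t\in\Sigma}\theta(t)\sum_{d\in[\mc O_t/\Omega_{G_t}]^\Gamma}I^\kappa_{G_t}(y_d,X_d). \]
\end{pro}

\pf If $\gamma_0$ is undefined, both sides vanish. Otherwise take $J$ and $X$ as in Theorem \ref{thm:dr}. By \eqref{eq:ql}, the class $\inv(Q,j_\lambda Q)$ has value $\lambda(\pi)$ at $\Fi$. Its value at $\Fi^{-1}$ is therefore $(\Fi^{-1}\lambda)(\pi)^{-1}$, whence
\[ \rho_\lambda(\kappa)=\lambda(\kappa)=\langle\inv(Q,j_\lambda Q),\kappa\rangle^{-1}. \]
Whenever some $Q'$ occurs in Theorem \ref{thm:dr}, we have $D_J(Q')=1$, and $D_G(\gamma)=D_J(X)$ by Section \ref{sec:tor}. Summing over the packet gives
\begin{equation}\label{eq:sum}
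D_G(\gamma)\,\Theta^\kappa_{\phi,u}(\gamma)=\epsilon_G\epsilon_J\sum_{Q'}\theta(g\gamma_0g^{-1})\,\langle g\cdot u,\kappa\rangle^{-1}\,\hat\imath^{\,J}(Q',X).
\end{equation}
Now $Q'$ runs over all $J(F)$-classes in $\mf j(F)$ that are $G(\ol F)$-conjugate to $Q$, and $\Ad(g)Q'=Q$.

Given $Q'$, put $t=g\gamma_0g^{-1}$. Then $g\gamma g^{-1}$ lies in $G_t$, and its $G_t(\ol F)$-class meets $S$ in one orbit $d\subset\mc O_t$. By Lemma \ref{lem:orb} we have $g\in G_t(\ol F)g_d$, and $d$ is $\Gamma$-stable because $g\cdot u$ takes values in $S$. The couple $(t,d)$ depends only on the $J(F)$-class of $Q'$.

Conversely, fix $t$ and a $\Gamma$-stable $d$. The map $\Ad(g_d):J\to G_t^{y_d}$ is an isomorphism over $F$ that sends $X$ to $X_d$. An element $Q'$ gives rise to $(t,d)$ exactly when $g\in G_t(\ol F)g_d$, that is, when $\Ad(g_d)Q'$ is $G_t(\ol F)$-conjugate to $Q$. In that case $g\cdot u=(gg_d^{-1})\cdot y_d$ represents $\inv(Q,\Ad(g_d)Q')$. So the terms of \eqref{eq:sum} that belong to $(t,d)$ add up to $\epsilon_G\,\theta(t)\,I^\kappa_{G_t}(y_d,X_d)$. \qed

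\section{Character identities}\label{sec:chid}

For $t\in\Sigma$ let $\Delta_t$ be the transfer factor for $(\mf g_t,\mf h_t)$ normalized by $\Delta_t(Q,Q)=1$. We extend it to pairs by \eqref{eq:ext}.

\subsection{The identity on the Lie algebra}

The following is Conjecture 1.2 of \cite{Wal97}. It is deduced there from the fundamental lemma, which holds by \cite{Wal06} and \cite{Ngo10}.

\begin{thm}\label{thm:wal}
Let $M$ be an endoscopic group of a reductive group $J$. Let $\Delta$ be a transfer factor for $(\mf j,\mf m)$, and equip $\mf j$ and $\mf m$ with corresponding invariant forms. For $J$-regular semi-simple $Q\in\mf m(F)$ and regular semi-simple $X\in\mf j(F)$,
\[ \gamma_\psi(\mf j)\sum_{Q'}\Delta(Q,Q')\,\hat\imath^{\,J}(Q',X)=\gamma_\psi(\mf m)\sum_Y\Delta(Y,X)\sum_{Q''}\hat\imath^{\,M}(Q'',Y). \]
Here $Q'$ runs over the $J(F)$-classes related to $Q$, $Y$ over the stable classes related to $X$, and $Q''$ over the $M(F)$-classes in the stable class of $Q$. The sum over $Q''$ depends only on the stable class of $Y$.
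\end{thm}

Apply this to $(G_t^y,H_t)$, as Lemma \ref{lem:ext} allows. We have $\Delta_t(Q,(y,Q'))=\langle\inv(Q,Q'),s\rangle^{-1}$, and Proposition \ref{pro:signs} turns the Weil indices into the signs $\epsilon_{G_t^y}$ and $\epsilon_{H_t}$. The result is
\begin{equation}\label{eq:lie}
I^s_{G_t}(y,X)=\sum_Y\Delta_t(Y,(y,X))\,I^1_{H_t}(1,Y).
\end{equation}
The same argument for $(H_t^y,H_t)$, with trivial endoscopic element and transfer factor $1$, gives
\begin{equation}\label{eq:stab}
I^1_{H_t}(y,X)=I^1_{H_t}(1,Y)\quad\text{if $Y\in\mf h_t(F)$ is $H_t(\ol F)$-conjugate to $X$.}
\end{equation}

\subsection{A lemma about transfer factors}

Fix $t\in\Sigma$. For related topologically nilpotent $Y\in\mf h_t(F)$ and $X\in\mf g_t(F)$ such that $t\exp X$ is strongly regular in $G$, put
\[ \Lambda(Y,X)=\Delta_0(t\exp Y,t\exp X)\,/\,\Delta_t(Y,X). \]

\begin{thm}[{\cite[Theorem 1.6.A]{LS90}}]\label{thm:ls}
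The quotient $\Lambda(Y,X)/\Lambda(Y',X')$ tends to $1$ as its four arguments tend to $0$.
\end{thm}

In \cite{LS90} the group factor for $(G_t,H_t)$ stands in place of $\Delta_t$. Translation by the central element $t$ changes that factor by a constant \cite[\S3.5]{LS90}, and near the identity it is a constant multiple of $\Delta_t$ \cite[\S2.3]{Wal97}.

\begin{lem}\label{lem:desc}
Let $(y,X)$ be a pair for $\mf g_t$, with $X$ topologically nilpotent and $t\exp X$ strongly regular in $G$. If $Y\in\mf h_t(F)$ is related to $X$, then
\[ \theta^H(t)\,\Delta_0\big(t\exp Y,(y,t\exp X)\big)=\theta(t)\,\Delta_t\big(Y,(y,X)\big). \]
\end{lem}

\pf By Fact \ref{fct:st} there is $g\in G_t(\ol F)$ with $\Ad(g)X\in\mf g_t(F)$. Formula \eqref{eq:ext} contributes $\langle g\cdot y,s\rangle^{-1}$ to both sides, so we may assume $y=1$. We must show that $\Lambda=\theta(t)/\theta^H(t)$.

\emph{Step 1: $\Lambda$ is constant.} Let $T$ be the centralizer of $X$. Compute both factors with the admissible isomorphism that sends $Y$ to $X$, so that both terms $\Delta_{III_1}$ equal $1$. Choose $a$-data and tamely ramified $\chi$-data for the roots of $T$ in $G$, and restrict them to $G_t$. The terms $\Delta_I$ depend only on these choices. By Lemma \ref{lem:exp}, the quotient of the terms $\Delta_{II}$ is
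\[ \prod_\alpha\chi_\alpha\Big(\frac{\alpha(t)-1}{a_\alpha}\Big), \]
taken over the $\Gamma$-orbits of roots outside $H$ with $\alpha(t)\ne1$.

The remaining term is $\Delta_{III_2}=\langle\mathbf a,t\exp X\rangle$. Here $\mathbf a\in H^1(W_F,\hat T)$ is defined by
\begin{equation}\label{eq:a} {^L\eta}\circ\xi_H=\mathbf a\cdot\xi_G, \end{equation}
where $\xi_G$ and $\xi_H$ are the embeddings of $^LT$ given by the $\chi$-data \cite[\S2.6, \S3.5]{LS87}. Since $T$, the $\chi$-data and $^L\eta$ are tame, all three embeddings are trivial on wild inertia. So $\langle\mathbf a,\cdot\rangle$ has depth zero \cite[Theorem 7.10]{Yu09}, and $\Delta_{III_2}=\langle\mathbf a,t\rangle$.

None of these expressions changes when $(Y,X)$ is replaced by $(\pi^nY,\pi^nX)$ with $n\ge0$. Letting $n\to\infty$ in Theorem \ref{thm:ls} shows that $\Lambda$ is constant.

\emph{Step 2: its value.} Take $Y=X=\pi^2Q$, so that $T=S$. Take $a_\alpha=d\alpha(Q)$, which are units. Take $\chi_\alpha$ trivial for asymmetric roots and unramified quadratic for symmetric roots. Then $\Delta_t(\pi^2Q,\pi^2Q)=\Delta_t(Q,Q)=1$, and it remains to compute $\Delta_0$.

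The term $\Delta_{II}$ is $1$, since each $\alpha(t\exp\pi^2Q)-1$ has valuation $0$ or $2$. The cocycle defining $\Delta_I$ \cite[\S2.3]{LS87} is a product of $q_0$, $\sigma(q_0)^{-1}$, coroots evaluated at the $a_\alpha$, and Weyl group representatives given by the splitting. All of these lie in $G(O_{F^u})$. So it is an unramified cocycle in $S(O_{F^u})$, which is a coboundary by Lang's theorem. Hence $\Delta_I=1$ and $\Lambda=\langle\mathbf a,t\rangle$.

For our $\chi$-data, $\xi_G$ sends $1\rtimes w$ to an element of $\hat G_{\rm der}\rtimes w$, and to $1\rtimes w$ when $w\in I_F$. The elements $\phi(w)$ and $\xi_G(1\rtimes w)$ act in the same way on $\hat T_0$, so $\phi=\xi_G\circ\phi_S$ for a parameter $\phi_S$ of $S$. This $\phi_S$ satisfies \eqref{eq:theta}, and is therefore the parameter of $\theta$. Likewise $\phi^H=\xi_H\circ\phi_S^H$, where $\phi_S^H$ is the parameter of $\theta^H$. Now \eqref{eq:a} gives $\phi_S=\mathbf a\cdot\phi_S^H$, that is, $\langle\mathbf a,\cdot\rangle=\theta/\theta^H$. \qed

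\subsection{Completion of the proof of Theorem \ref{thm:main}}\label{sec:end}

Fix $(u,\gamma)$, with its sets $\mc O$ and $\mc O_t$. Apply Fact \ref{fct:st} to $H$ and to $H_t$. For $H$, it shows that the stable classes $\gamma^H$ related to $\gamma$ correspond bijectively to the orbits $b\in[\mc O/\Omega_H]^\Gamma$. For $H_t$, it attaches to each $c\in[\mc O_t/\Omega_{H_t}]^\Gamma$ an element $Y_c\in\mf h_t(F)$, unique up to stable conjugacy, whose $H_t(\ol F)$-class contains $\log(t^{-1}c)$.

If $\gamma^H$ corresponds to $b$, then Proposition \ref{pro:exp} for $H$, together with \eqref{eq:stab}, gives
\[ D_H(\gamma^H)\,\mc S\Theta_{\phi^H}(\gamma^H)=\epsilon_H\sum_{t\in\Sigma}\theta^H(t)\sum_{c\subset b}I^1_{H_t}(1,Y_c), \]
where $c$ runs over the elements of $[\mc O_t/\Omega_{H_t}]^\Gamma$ contained in $b$. For these $c$, the element $t\exp Y_c$ is stably conjugate to $\gamma^H$.

Since $\Omega_{H_t}\subset\Omega_H\cap\Omega_{G_t}$, each $c\in[\mc O_t/\Omega_{H_t}]^\Gamma$ lies in exactly one $b\in[\mc O/\Omega_H]^\Gamma$ and in exactly one $d\in[\mc O_t/\Omega_{G_t}]^\Gamma$. For fixed $d$, the $Y_c$ with $c\subset d$ represent the stable classes in $\mf h_t(F)$ related to $X_d$. Finally, $\Delta_\psi=\epsilon_G\epsilon_H\Delta_0$ by Proposition \ref{pro:signs}. So the right hand side of \eqref{eq:main} equals
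\begin{align*}
&\epsilon_G\sum_t\theta^H(t)\sum_c\Delta_0\big(t\exp Y_c,(u,\gamma)\big)\,I^1_{H_t}(1,Y_c)\\
&\quad=\epsilon_G\sum_t\theta(t)\sum_d\sum_{c\subset d}\Delta_t\big(Y_c,(y_d,X_d)\big)\,I^1_{H_t}(1,Y_c)&&\text{by \eqref{eq:yd}, Lemma \ref{lem:desc},}\\
&\quad=\epsilon_G\sum_t\theta(t)\sum_dI^s_{G_t}(y_d,X_d)&&\text{by \eqref{eq:lie},}\\
&\quad=D_G(\gamma)\,\Theta^s_{\phi,u}(\gamma)&&\text{by Proposition \ref{pro:exp}.}
\end{align*}
This proves Theorem \ref{thm:main}. \qed

\end{document}
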